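\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\rmod}{\mathsf{mod}\text{-}A}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\QGr}{QGr}
\DeclareMathOperator{\qgr}{qgr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\soc}{soc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\title{A short proof of the noncommutative Beilinson Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

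\begin{abstract}
We give a short, self-contained proof of the derived equivalence
between the $N$-Kronecker quiver and the noncommutative projective
scheme of $R=k\langle X_1,\dots,X_N\rangle/(\sum_{i=1}^N X_i^2)$,
for $N\geq 2$ and any field $k$.
It rests on one linear algebra bound for the socle of a graded module,
which yields both the Euler sequence and the coherence of $R$.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

Beilinson's Theorem \cite{Be} says, in the case of $\PP^1$, that the
bundle $\cO\oplus\cO(1)$ induces a derived equivalence between coherent
sheaves and representations of the quiver with two parallel arrows.
Minamoto \cite{M1} extended this to the $N$-Kronecker quiver, which has
two vertices $0,1$ and $N$ arrows $x_1,\dots,x_N$ from $0$ to $1$.
Let $A$ be its path algebra over a field $k$, and $\rmod$ the category
of finite dimensional right $A$-modules.
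The coordinate ring of $\PP^1$ is replaced by
\[
R=k\langle X_1,\dots,X_N\rangle/(X_1^2+\dots+X_N^2),\qquad \deg X_i=1,
\]
and coherent and quasi-coherent sheaves are replaced by the categories
$\qgr R$ and $\QGr R$ recalled in Section 1.
The graded module $R\oplus R(1)$ has endomorphism algebra $A$.
We write $T$ for its image in either category.

Our aim is to give a simple proof of the following theorem,
which is the main result of \cite{M1} when $k$ is algebraically closed.

\begin{theorem}[Theorem \ref{main2}]\label{main}
Let $k$ be any field and $N\geq 2$.
Then $R$ is graded coherent, and $-\otimes^{\LL}_AT$ gives equivalences
of triangulated categories
\[
D^b(\rmod)\xrightarrow{\ \sim\ }D^b(\qgr R)
\quad\text{and}\quad
D^b(\rmod)\xrightarrow{\ \sim\ }D^b_{\qgr R}(\QGr R).
\]
\end{theorem}

Coherence is a real part of the problem:
$R$ is not noetherian for $N\geq 3$,
so it is not even clear that $\qgr R$ is defined as an abelian category.

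Earlier proofs follow two routes.
The first starts from the quiver.
In \cite{M1}, Auslander-Reiten theory and the derived Picard group are
used to construct a t-structure on $D^b(\rmod)$, whose heart is
identified with $\qgr R$ by Polishchuk's ampleness theorem \cite{Po}.
This approach was developed further in \cite{M2,CN,Ry}.

The second route starts from the ring.
Zhang \cite{Z} showed that $R$ is regular of dimension two.
Piontkovski \cite{Pi} proved that it is coherent, using a noetherian
quotient by a strongly free set and a change of rings spectral sequence.
Given these two results, the equivalence follows from the general theory
of Gorenstein algebras, as in Orlov \cite{O} and Minamoto--Mori \cite{MM}.
It is also recorded in \cite[Proposition 1.5]{Pi},
where it is credited to Van den Bergh.

We also start from the ring, but we use none of these results.
The main observation, Lemma \ref{key}, is that beyond the degrees of
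the relations of a graded module, the largest of the dimensions of the
kernels of $X_1,\dots,X_N$ drops at each step by at least the dimension
of the socle.
Applied to $R$, this gives the Euler sequence.
Applied to a finitely presented module, it gives coherence.
The cohomology of the structure sheaf is then read off from the Euler
sequence, because a torsion module with zero socle is zero.

Several ingredients are known.
An induction of the same kind as in Lemma \ref{key}, for the algebra
itself, is used by Nyman \cite[Section 3.3]{N} to obtain the Euler
sequence.
What we add is the inequality for modules, and its use for coherence.
Testing coherence by $\Tor$ is standard \cite[Proposition 3.1]{Po}.
The conclusions of Lemma \ref{torsion} and Proposition \ref{cohomology}
are usually obtained from local cohomology and the Gorenstein condition
(\cite[Sections 7, 8]{AZ}, \cite[Section 5]{Pi}).
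The final d\'evissage is Beilinson's \cite{Be}.

Section 1 lists the general facts that we need,
and Section 2 contains the proof.

\section{Preliminaries}

In this section $R=k\oplus R_1\oplus R_2\oplus\cdots$ may be any graded
algebra generated by finitely many elements of degree one.
Unless stated otherwise, $R$-modules are graded right modules and maps
have degree zero.
They form the category $\Gr R$, and the finitely presented modules form
the full subcategory $\gr R$.
The shift is given by $M(d)_n=M_{n+d}$.

\subsection{Minimal Free Resolutions}

A finitely generated module $M$ has a minimal free resolution, whose
$p$-th term is $\Tor^R_p(M,k)\otimes_kR$ (see \cite[Chapter 1]{PP}).
In particular, $M$ is finitely presented if and only if
$\Tor_1^R(M,k)$ is finite dimensional.

The algebra $R$ is (right) \textit{graded coherent} if its finitely
generated graded right ideals are finitely presented.
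In that case $\gr R$ is an abelian subcategory of $\Gr R$.

\subsection{Noncommutative Projective Schemes}

A module is \textit{torsion} if each of its elements is killed by $R_d$
for some $d$.
The \textit{socle} of $M$ is $\soc M=\{m\in M\mid mR_1=0\}$.
Clearly \emph{a torsion module with zero socle is zero}.

The category $\QGr R$ is the Serre quotient of $\Gr R$ by the torsion
modules.
If $R$ is graded coherent, $\qgr R$ is the Serre quotient of $\gr R$ by
its torsion (equivalently, finite dimensional) modules.
We write $\pi$ for both quotient functors.
They are exact, and $\pi M=0$ if and only if $M$ is torsion.
The full subcategory $D^b_{\qgr R}(\QGr R)$ of $D^b(\QGr R)$ consists of
the complexes whose cohomology objects are isomorphic to objects $\pi M$
with $M\in\gr R$.

Suppose that $\soc M'=0$, so that $M'$ has no nonzero torsion submodule.
Then the definition of a Serre quotient \cite[Chapter III]{G} reads
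\begin{equation}\label{hom}
\Hom(\pi M,\pi M')=\varinjlim_U\Hom_{\Gr R}(U,M'),
\end{equation}
where $U$ runs over the subobjects of $M$
(in $\Gr R$ or in $\gr R$, respectively) with $M/U$ torsion.

In any abelian category $\cC$ we put
$\Ext^l(X,Y)=\Hom_{D^b(\cC)}(X,Y[l])$.
We recall the following standard fact.

\begin{lemma}\label{efface}
If $\xi\in\Ext^l(X,Y)$ and $l\geq 1$,
then $\xi\circ p=0$ for some epimorphism $p:X'\to X$ in $\cC$.
\end{lemma}

\begin{proof}
Represent $\xi$ by a quasi-isomorphism $C\to X$ and a chain map
$C\to Y[l]$, and take for $X'$ the object of $0$-cocycles of $C$.
\end{proof}

\section{Proof of Theorem 0.1}

We return to $R=k\langle X_1,\dots,X_N\rangle/(\sum X_i^2)$
with $N\geq 2$.
For a module $M$ and $n\in\Z$, the defining relation gives a complex of
vector spaces
\begin{gather*}
K_n(M):\qquad
0\longrightarrow M_n\xrightarrow{\ \psi\ }M_{n+1}^{\oplus N}
\xrightarrow{\ \varphi\ }M_{n+2}\longrightarrow 0,\\
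\psi(m)=(mX_1,\dots,mX_N),\qquad
\varphi(m_1,\dots,m_N)=\sum_i m_iX_i .
\end{gather*}
Note that $\ker\psi=(\soc M)_n$.

\begin{lemma}\label{key}
Let $M$ be a finitely generated module and $a\in\Z$.
If $K_n(M)$ is exact in the middle for every $n\geq a$, then
\[
\sum_{n\geq a}\dim(\soc M)_n\leq\dim M_a .
\]
\end{lemma}

\begin{proof}
Put $Z_n^i=\{m\in M_n\mid mX_i=0\}$ and $z_n=\max_i\dim Z_n^i$.
Fix $n\geq a$ and an index $i$.
Since $N\geq 2$, we can choose $j\neq i$.

If $m\in Z^i_{n+1}$, then $\varphi$ kills the tuple with $m$ in place $i$
and $0$ elsewhere.
So this tuple is $\psi(m')$ for some $m'\in M_n$,
which gives $m'X_i=m$ and $m'X_j=0$.
Hence $Z^i_{n+1}\subset Z^j_nX_i$.
The space $(\soc M)_n$ lies in $Z_n^j$ and is killed by $X_i$,
so $\dim Z^i_{n+1}\leq\dim Z^j_n-\dim(\soc M)_n$.
As $i$ was arbitrary,
\[
\dim(\soc M)_n\leq z_n-z_{n+1}.
\]
Now sum over $n\geq a$, and use $z_n\geq 0$ and $z_a\leq\dim M_a$.
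\end{proof}

\begin{cor}\label{koszul}
We have $\soc R=0$, and $K_n(R)$ is exact for every $n\geq -1$.
\end{cor}

\begin{proof}
Write $R=F/I$, where $F$ is the free algebra and $I$ is generated by
$q=\sum X_i^2$.
For $n\geq -1$ we have
\[
F_{n+2}=\bigoplus_iF_{n+1}X_i,\qquad
I_{n+2}=\Bigl(\bigoplus_iI_{n+1}X_i\Bigr)+F_nq .
\]
This says that $K_n(R)$ is exact in the middle and on the right.
Since $R_{-1}=0$, Lemma \ref{key} with $a=-1$ gives $\soc R=0$,
which is exactness on the left.
\end{proof}

The only nonzero term of the complexes $K_n(R)$ with $n\leq -2$ is the
last term $R_0=k$ of $K_{-2}(R)$.
Taking the direct sum over all $n$, we therefore obtain a free resolution
of the \emph{left} module $k$,
\begin{equation}\label{res}
0\longrightarrow R(-2)\xrightarrow{\ \psi\ }R(-1)^{\oplus N}
\xrightarrow{\ \varphi\ }R\longrightarrow k\longrightarrow 0 .
\end{equation}

\begin{prop}\label{coherent}
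Every $M\in\gr R$ has a finite resolution by finitely generated free
modules, and $R$ is graded coherent.
\end{prop}

\begin{proof}
By \eqref{res}, the complex $K_n(M)$ computes $\Tor^R_*(M,k)_{n+2}$.
In particular $\Tor_2^R(M,k)=(\soc M)(-2)$, and $\Tor^R_p(M,k)=0$ for $p>2$.
As $M$ is finitely presented, $\Tor_0^R(M,k)$ and $\Tor_1^R(M,k)$ are
finite dimensional.
So $K_n(M)$ is exact in the middle for $n\gg 0$,
and Lemma \ref{key} shows that $\Tor_2^R(M,k)$ is finite dimensional too.
Thus the minimal free resolution of $M$ is as required.

If $J$ is a finitely generated graded right ideal, it follows that
$\Tor_1^R(J,k)\cong\Tor_2^R(R/J,k)$ is finite dimensional.
Hence $J$ is finitely presented.
\end{proof}

From now on $\cC$ denotes either $\qgr R$ or $\QGr R$;
the arguments are the same for both.
Put $\cO(n)=\pi(R(n))\in\cC$ and $\cO=\cO(0)$.
For $r\in R_d$, let $\lambda_r:R(n)\to R(n+d)$ be left multiplication
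by $r$.

Reversal of words is an anti-automorphism of $R$.
It turns \eqref{res} into an exact sequence of right modules.
Shifting this sequence and applying $\pi$, we get the exact
\textit{Euler sequences}
\begin{equation}\label{euler}
0\longrightarrow\cO(-n-2)\longrightarrow\cO(-n-1)^{\oplus N}
\longrightarrow\cO(-n)\longrightarrow 0\qquad(n\in\Z),
\end{equation}
in which both maps have components
$\pi(\lambda_{X_1}),\dots,\pi(\lambda_{X_N})$.

Define graded right $R$-modules $E^l=\bigoplus_{n\in\Z}E^l_n$ by
\[
E^l_n=\Ext^l_{\cC}(\cO(-n),\cO),\qquad
\xi r=\xi\circ\pi(\lambda_r).
\]
The module map $R\to E^0$, $r\mapsto\pi(\lambda_r)$, is injective:
if $\pi(\lambda_r)=0$ then $rR$ is torsion, and $r=0$ because $\soc R=0$.
We regard $R$ as a submodule of $E^0$.

\begin{lemma}\label{torsion}
The modules $E^0/R$ and $E^l$ \textup{(}$l\geq 1$\textup{)} are torsion.
\end{lemma}

\begin{proof}
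By \eqref{hom}, an element $f\in E^0_n$ is represented by a map
$g:U\to R$ with $R(-n)/U$ torsion.
For large $d$ the submodule $U$ contains $R(-n)_{n+d}=R_d$,
and then $fr=g(r)\in R$ for all $r\in R_d$.

Let $\xi\in E^l_n$ with $l\geq 1$.
By Lemma \ref{efface} and \eqref{hom}, there is a module map
$g:U\to R(-n)$ such that $\pi(g)$ is an epimorphism and
$\xi\circ\pi(g)=0$.
The cokernel of $g$ is torsion, so the image of $g$ contains $R_d$ for
large $d$.
For $r\in R_d$, the map $\lambda_r:R(-n-d)\to R(-n)$ then factors
through $g$, since its source is free.
Hence $\xi r=0$.
\end{proof}

\begin{prop}\label{cohomology}
We have $E^0=R$, and $E^l_n=0$ for $l\geq 1$ and $n\geq -1$.
\end{prop}

\begin{proof}
By Lemma \ref{torsion} it is enough to show that $E^0/R$ and the
submodules $E^l_{\geq -1}\subset E^l$ ($l\geq 1$) have zero socle.
Applying $\Hom(-,\cO)$ to \eqref{euler} gives the long exact sequence
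\begin{multline*}
0\longrightarrow E^0_n\xrightarrow{\ \psi\ }(E^0_{n+1})^{\oplus N}
\xrightarrow{\ \varphi\ }E^0_{n+2}\\
\longrightarrow E^1_n\xrightarrow{\ \psi\ }(E^1_{n+1})^{\oplus N}
\xrightarrow{\ \varphi\ }E^1_{n+2}
\longrightarrow E^2_n\longrightarrow\cdots .
\end{multline*}

Suppose that $f\in E^0_n$ represents an element of $\soc(E^0/R)$,
that is, $\psi(f)\in R_{n+1}^{\oplus N}$.
Since $\varphi\psi(f)=0$, the exactness of \eqref{res} gives $r\in R_n$
with $\psi(f)=\psi(r)$.
As $\psi$ is injective on $E^0_n$, we get $f=r$.
Thus $E^0=R$.

Next we use induction on $l\geq 1$.
For $n\geq -1$ the map
$\varphi:(E^{l-1}_{n+1})^{\oplus N}\to E^{l-1}_{n+2}$ is surjective.
Indeed, for $l=1$ this is part of Corollary \ref{koszul},
and for $l>1$ the target is zero.
Hence $\psi$ is injective on $E^l_n$,
and $E^l_{\geq -1}$ has zero socle.
\end{proof}

Let $P_0,P_1$ be the indecomposable projective right $A$-modules at the
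vertices $0,1$.
Then $\End(P_i)=k$, $\Hom(P_0,P_1)=0$,
and $\Hom(P_1,P_0)$ has basis $x_1,\dots,x_N$.
On finite direct sums of these modules, $-\otimes_AT$ is the $k$-linear
functor to $\cC$ given by
\begin{equation}\label{functor}
P_1\longmapsto\cO,\qquad P_0\longmapsto\cO(1),\qquad
x_i\longmapsto\pi(\lambda_{X_i}).
\end{equation}
Since $A$ is hereditary, $D^b(\rmod)$ is equivalent to the homotopy
category of bounded complexes of such sums.
The exact functor $-\otimes^{\LL}_AT$ is obtained by applying
\eqref{functor} termwise.

\begin{theorem}[Theorem \ref{main}]\label{main2}
For any field $k$ and $N\geq 2$, the functor
\[
-\otimes^{\LL}_AT:D^b(\rmod)\longrightarrow D^b(\cC)
\]
is fully faithful.
Its essential image is $D^b(\qgr R)$ if $\cC=\qgr R$,
and $D^b_{\qgr R}(\QGr R)$ if $\cC=\QGr R$.
\end{theorem}

\begin{proof}
For $i,j\in\{0,1\}$ and $l\in\Z$, consider the induced map
\[
\Hom_{D^b(\rmod)}(P_i,P_j[l])\longrightarrow
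\Ext^l_{\cC}(\cO(1-i),\cO(1-j))\cong E^l_{i-j}.
\]
By Proposition \ref{cohomology}, both sides vanish if $l\neq 0$,
and if $l=0$ the map is the evident bijection
$\Hom(P_i,P_j)\to R_{i-j}$.
As $P_0$ and $P_1$ generate $D^b(\rmod)$ under shifts and cones,
the five lemma shows that the functor is fully faithful.

Its essential image is therefore a triangulated subcategory.
It contains $\cO$ and $\cO(1)$, hence every $\cO(n)$,
by \eqref{euler} and induction in both directions.
By Proposition \ref{coherent} it contains $\pi M$ for every $M\in\gr R$.
By truncation it contains every bounded complex whose cohomology objects
are of this form.
Conversely, each object of the image comes from a bounded complex of
finitely generated free $R$-modules,
whose cohomology lies in $\gr R$ by coherence.
\end{proof}

\begin{rem}
The equivalence of \cite{M1} is the left derived functor
$\LL\overline{\Gamma}_*$ of
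\[
\overline{\Gamma}_*(M)=
\pi\Bigl(\bigoplus_{n\geq 0}\Hom(P_1,M\otimes_A\rho^n)\Bigr).
\]
Here $\rho$ is a bimodule with $P_1\otimes_A\rho\cong P_0$,
and the algebra $\bigoplus_{n\geq 0}\Hom(P_1,P_1\otimes_A\rho^n)$ is
identified with $R$ by $x_i\mapsto X_i$.
With these identifications, $\overline{\Gamma}_*$ acts on $P_1$, $P_0$
and the $x_i$ as in \eqref{functor}.
A left derived functor is determined by its restriction to projectives,
so $\LL\overline{\Gamma}_*\cong-\otimes^{\LL}_AT$,
as is also noted at the end of \cite{M1}.
Thus Theorem \ref{main2} gives the same equivalence,
although $\rho$ plays no part in its proof.
\end{rem}

\begin{thebibliography}{MM}

\bibitem[AZ]{AZ}
M. Artin and J.J. Zhang,
Noncommutative projective schemes,
Adv. Math. \textbf{109} (1994), pp. 228--287.

\bibitem[Be]{Be}
A.A. Beilinson,
Coherent sheaves on $\PP^n$ and problems of linear algebra,
Funct. Anal. Appl. \textbf{12} (1978), pp. 214--216.

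\bibitem[CN]{CN}
D. Chan and A. Nyman,
A representation theoretic study of noncommutative symmetric algebras,
arXiv:1710.05868.

\bibitem[G]{G}
P. Gabriel,
Des cat\'egories ab\'eliennes,
Bull. Soc. Math. France \textbf{90} (1962), pp. 323--448.

\bibitem[M1]{M1}
H. Minamoto,
A noncommutative version of Beilinson's Theorem,
arXiv:math/0702861.

\bibitem[M2]{M2}
H. Minamoto,
Ampleness of two-sided tilting complexes,
Int. Math. Res. Not. (2012), no. 1, pp. 67--101.

\bibitem[MM]{MM}
H. Minamoto and I. Mori,
The structure of AS-Gorenstein algebras,
Adv. Math. \textbf{226} (2011), pp. 4061--4095.

\bibitem[N]{N}
A. Nyman,
An abstract characterization of noncommutative projective lines,
arXiv:1704.04544.

\bibitem[O]{O}
D. Orlov,
Derived categories of coherent sheaves and triangulated categories of
singularities,
arXiv:math/0503632.

\bibitem[Pi]{Pi}
D. Piontkovski,
Coherent algebras and noncommutative projective lines,
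J. Algebra \textbf{319} (2008), pp. 3280--3290; arXiv:math/0606279.

\bibitem[Po]{Po}
A. Polishchuk,
Noncommutative proj and coherent algebras,
Math. Res. Lett. \textbf{12} (2005), pp. 63--74.

\bibitem[PP]{PP}
A. Polishchuk and L. Positselski,
Quadratic Algebras,
University Lecture Series \textbf{37}, Amer. Math. Soc., 2005.

\bibitem[Ry]{Ry}
J. Ryder,
Coherent $I$-indexed algebras and noncommutative projective schemes,
arXiv:2507.13828.

\bibitem[Z]{Z}
J.J. Zhang,
Non-noetherian regular rings of dimension 2,
Proc. Amer. Math. Soc. \textbf{126} (1998), pp. 1645--1653.

\end{thebibliography}

\end{document}
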